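\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}

\makeatletter
\let\c@equation\c@subsubsection
\makeatother
\renewcommand{\theequation}{\thesubsubsection}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\A}{\mathbf A}
\renewcommand{\P}{\mathbf P}
\newcommand{\Z}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\sO}{\mathcal O}
\newcommand{\sL}{\mathcal L}
\newcommand{\sK}{\mathcal K}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
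\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\hCorr}{\mathrm h\mathbf{Corr}^{\fr}(\Sm_S)}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\title{All framed transfers are fundamental}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elmanto, Hoyois, Khan, Sosnilo, and Yakerson proved that three constructions of framed transfers agree. We prove that, over any quasi-compact quasi-separated base, the cohomology groups of any one motivic spectrum carry exactly one system of framed transfers compatible with $\P^1$-suspension. Neither higher coherence nor naturality in the spectrum is assumed.

More generally, we classify the transfers along finite morphisms of smooth schemes that are additive and compatible with base change and suspension. Each is the Gysin map preceded by a unique operation depending only on the cotangent complex. As an application, orientations of a motivic ring spectrum correspond bijectively to functorial pushforwards along finite flat morphisms that satisfy base change and the projection formula.
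\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cohomology groups represented by a motivic spectrum $E\in\SH(S)$ have transfers along framed correspondences. In other words, the following extension problem has a solution:
\[
\begin{tikzcd}
\Sm_S^{\mathrm{op}} \ar{r}{E^{*,*}} \ar{d} & \mathrm{Ab}.\\
\hCorr^{\mathrm{op}} \ar[dashed]{ur} &
\end{tikzcd}
\]
One solution, the \emph{fundamental transfer} $\tr_\eta$, comes from the Gysin maps of D\'eglise, Jin, and Khan \cite{DJK}. A second comes from Voevodsky's equationally framed correspondences, and a third from the reconstruction theorem \cite{EHKSY1,Hoy}. The main theorem of Elmanto, Hoyois, Khan, Sosnilo, and Yakerson in \cite{EHKSY2} says that these three coincide. Its proof works with their definitions and leaves open whether there are others. In this paper we determine all solutions that respect the suspension isomorphism, and we do the same with the framings removed.

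\subsection{Uniqueness of framed transfers}
Let $S$ be quasi-compact and quasi-separated. Write $E^n(X)=E^{2n,n}(X)$, and let $\sigma\colon E^n(X)\to E^{n+1}(X\times\P^1)$ be the suspension map. The other bidegrees are covered by shifting $E$.

\begin{thm}\label{thm:A}
Let $E\in\SH(S)$. Suppose given homomorphisms $\alpha^\dagger\colon E^n(Y)\to E^n(X)$, for $n\in\Z$, $X,Y\in\Sm_S$, and $\alpha\in\pi_0\Corr^\fr_S(X,Y)$, such that:
\begin{enumerate}
\item $\id^\dagger=\id$, and $(b\alpha a)^\dagger=a^*\alpha^\dagger b^*$ for morphisms $a,b$ in $\Sm_S$;
\item $(\alpha+\alpha')^\dagger=\alpha^\dagger+\alpha'^\dagger$;
\item $(\alpha\times\P^1)^\dagger\sigma=\sigma\alpha^\dagger$.
\end{enumerate}
Then $\alpha^\dagger=\tr_\eta(\alpha)$ for all $\alpha$. In particular, $E^{*,*}$ has exactly one extension to $\hCorr$ that commutes with $\sigma$.
\end{thm}

The hypotheses concern the cohomology groups of a single spectrum. The maps $\alpha^\dagger$ need not come from maps of spaces or spectra, commute with boundary maps, or respect composition of correspondences. The transfers given by the reconstruction theorem satisfy (1)--(3), since they come from a symmetric monoidal semiadditive functor to $\SH(S)$. We thus recover \cite[Theorem 3.3.10]{EHKSY2} on cohomology groups, by a different proof. Neither (2) nor (3) can be dropped, and naturality in $E$ does not replace (3); see \S\ref{ssec:examples}.

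Uniqueness was known for homotopy modules over a field, by Ananyevskiy and Neshitov \cite[\S3]{AN}; see also Feld's theorem on contracted homotopy sheaves \cite[Theorem 4.2.3]{Feld}. A section of such a sheaf is determined at generic points, which fails for a general cohomology class. The topological models for Theorem~\ref{thm:A} are the characterizations of bundle transfers by Lewis \cite{Lewis} and by Becker and Schultz \cite{BS}.

We also show that the space of normalized \emph{coherent} framed transfers on $E$ is contractible (Proposition~\ref{prop:coherent}). That statement is a formal consequence of the reconstruction theorem. It does not imply Theorem~\ref{thm:A}, because transfers on groups have no a priori coherent lift.

\subsection{Classification of finite transfers}
Without a framing, the Gysin map of a finite morphism $f\colon Z\to X$ in $\Sm_S$ is only defined on cohomology twisted by the cotangent complex $\sL_f$. Untwisted transfers may then fail to exist, or fail to be unique. We show that they always arise by inserting the missing twist.

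\begin{thm}\label{thm:B}
Let $E,F\in\SH(S)$. Suppose given homomorphisms $t(f)\colon E^n(Z)\to F^n(X)$, for $n\in\Z$ and all finite flat $f\colon Z\to X$ in $\Sm_S$, that are additive in $Z$ and commute with base change and with $\sigma$. Then there is a unique family of homomorphisms
\[
\theta_\xi\colon E^n(Z)\to F^n(Z,\xi),\qquad Z\in\Sm_S,\quad \xi\in K(Z)\text{ of rank }0,
\]
natural in $(Z,\xi)$ and commuting with $\sigma$, such that $t(f)=f_!\circ\theta_{\sL_f}$. Every such family occurs.
\end{thm}

Both theorems follow from Theorem~\ref{thm:main}, which also covers finite morphisms of any codimension and finite morphisms with trivialized canonical bundle. We do not treat proper morphisms that are not finite.

\begin{cor}\label{cor:C}
Let $E\in\SH(S)$ be a homotopy commutative ring spectrum. Orientations of $E$ are in bijection with functorial pushforwards on $E^*$ along finite flat morphisms in $\Sm_S$ that satisfy base change and the projection formula.
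\end{cor}

Over a field, Panin and Smirnov identify orientations with pushforwards along \emph{all projective} morphisms \cite{Panin}. There the Thom class is read off from the zero section of a vector bundle, which is not available among finite flat morphisms. The coherent counterpart of Theorem~\ref{thm:B} is the description of $\mathrm{MGL}$-modules as spectra with finite syntomic transfers \cite{EHKSY3}.

The proof has two steps. We first extend a given transfer to cohomology with support and apply it to the graph of an embedding $Z\subset\A^N_X$. This writes $t(f)$ as $f_!$ preceded by an operation attached to $f$. A similar formula for simple field extensions appears in the proof of \cite[Theorem 4.2.3]{Feld}. We then show that this operation depends only on $\sL_f$, by finding $f$ inside a family of Noether normalizations of a model of the Grassmannian. Comparing transfers by base change from a universal family, and making equations finite by adding terms of high degree, are ideas familiar from the study of local degrees \cite{KW,BW}.

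\subsection{Conventions and notation}
We use the notation of \cite{EHKSY2} and the following conventions.
\begin{itemize}
\item Schemes are quasi-compact and quasi-separated, and supports have quasi-compact complement. ``Affine'' is meant in the absolute sense.
\item $\Sm_S$ consists of the smooth $S$-schemes, separated or not (but see Remark~\ref{rem:site}). Products are over $S$.
\item $X_+$ also denotes the suspension spectrum of $X_+$.
\end{itemize}

\section{Preliminaries}

In \S\ref{ssec:coh} we fix notation for Gysin maps and operations. In \S\ref{ssec:affine} we prove the lemmas that reduce our questions to affine schemes. In \S\ref{ssec:tangential} we construct the finite morphisms that serve as universal examples. Throughout, $E,F\in\SH(S)$.

\subsection{Cohomology theories and operations}\label{ssec:coh}

\subsubsection{Gysin maps}
For $X\in\Sm_S$, $C\subset X$ closed, and $\xi\in K(X)$, put
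\[
E^n_C(X,\xi)=\pi_0\Maps_{\SH(X)}\bigl(X_+/(X-C)_+,\ \Sigma^{\xi+\sO^n}E_X\bigr).
\]
These groups satisfy homotopy invariance and \'etale excision. A Cartesian square in $\Sm_S$ exhibiting $f'\colon Z'\to X'$ as a base change of $f\colon Z\to X$ is \emph{transversal} if $\sL_f|_{Z'}\to\sL_{f'}$ is an equivalence, that is, if it is tor-independent.

If $D\subset Z$ is closed and proper over $X$, and $f(D)\subset C$, there is a Gysin map
\[
f_!\colon E^n_D(Z,\sL_f+f^*\xi)\to E^n_C(X,\xi).
\]
Gysin maps are compatible with composition, transversal base change, and enlargement of supports, and they satisfy the projection formula. If $f$ is a closed immersion and $C=D=Z$, then $f_!$ is bijective. See \cite{DJK} and \cite[\S2.2]{EHKSY2}. We always trivialize $\Omega_{\A^N}$ by the coordinates.

\subsubsection{Suspension}\label{sssec:sigma}
The map $\sigma$ is the composite
\[
E^n_C(X)\xrightarrow[\simeq]{\,0_!\,}E^{n+1}_{C\times0}(X\times\A^1)\simeq E^{n+1}_{C\times0}(X\times\P^1)\to E^{n+1}_{C\times\P^1}(X\times\P^1),
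\]
and similarly with twists. The last arrow is injective, since $\P^1-0\simeq\A^1$. Reordering copies of $\sO$ in a twist acts by a power of $\langle-1\rangle$, and $\sigma$ turns $\langle-1\rangle$ into pullback along $-1\colon\P^1\to\P^1$. Natural maps that commute with $\sigma$ therefore commute with such reorderings, and we suppress them.

\subsubsection{Pairs}\label{sssec:K}
Let $\sK$ be the category of pairs $(Z,\xi)$ with $Z\in\Sm_S$ and $\xi\in K(Z)$. A morphism $(W,\omega)\to(Z,\xi)$ is a morphism $a\colon W\to Z$ together with a homotopy class of paths $\omega\simeq a^*\xi$. Two morphisms are \emph{homotopic} if they are joined by a chain of morphisms out of $(W\times\A^1,\omega)$.

On an affine scheme, every point of the $K$-theory space is equivalent to $V-\sO^r$ for a vector bundle $V$. Every path between two vector bundles is, after adding some $\sO^m$ to both, homotopic to the path given by an isomorphism. These facts restate the usual descriptions of $K_0$ and $K_1$ of a ring.

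\subsubsection{Operations}
For $(Z,\xi)\in\sK$, let $\Op(Z,\xi)$ be the group of families of homomorphisms
\[
\theta\colon E^n(Y)\to F^n(Z\times Y,\xi),\qquad n\in\Z,\quad Y\in\Sm_S,
\]
that are natural in $Y$ and commute with $\sigma$. This is an $\A^1$-invariant presheaf on $\sK$, so homotopic morphisms induce the same map on it. The elements of $\Op(S,0)$ are the \emph{stable operations} $E^*\to F^*$.

Given $a\colon W\to Z$ in $\Sm_S$ and $y\in E^n(W)$, we write
\[
\theta\cdot y=(a,\id)^*\theta(y)\in F^n(W,a^*\xi).
\]
The maps $y\mapsto\theta\cdot y$ are natural in $(W,a)$ and commute with $\sigma$. Conversely, every such family of maps comes from a unique $\theta$, as one sees by taking $W=Z\times Y$.

\subsection{Reduction to affine schemes}\label{ssec:affine}

\begin{lem}\label{lem:nbhd}\leavevmode
\begin{enumerate}
\item Every morphism $T\to Y$ with $T$ affine factors through a smooth morphism $W\to Y$ with $W$ affine.
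\item If $(T,T_0)$ is a henselian pair of affine $S$-schemes and $Y\in\Sm_S$, then every $S$-morphism $T_0\to Y$ extends to $T$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \cite[Tags 09MV, 01Z6]{Stacks} we may assume $T$ finitely presented over $Y$. It is then closed in an open subscheme of some $\A^N_Y$ \cite[Tag 04II]{Stacks}. By \cite[Theorem 1.2]{AHHR}, an affine closed subscheme of a quasi-separated scheme has an affine \'etale neighborhood. Take this for $W$.

(2) By (1), $T_0\to T\times Y$ factors through an affine $W$ smooth over $T\times Y$, hence over $T$. A section of $W$ over $T_0$ extends to $T$ by \cite[Tags 07M7, 09XI]{Stacks}.
\end{proof}

The next lemma is a weak form of Jouanolou's trick that needs no ample line bundles.

\begin{lem}\label{lem:split}
For every scheme $X$ there is an affine $W\in\Sm_X$ such that $W_+\to\one_X$ has a section in $\SH(X)$.
\end{lem}

\begin{proof}
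We argue by induction on the size of an affine open cover. Write $X=U\cup V$ with $U$ affine, and let $V'\to V$ be a solution for $V$. Since $U\times_XV'$ is quasi-affine, there is a vector bundle torsor $J\to U\times_XV'$ with $J$ affine. Let $Q$ be the homotopy pushout of $U\leftarrow J\to V'$ in motivic spaces over $X$.

Write $M_Y$ for the cofiber of $Y_+\to\one_X$, so that $M_Q\simeq M_U\otimes M_{V'}$. The map $V_+\to\one_X$ factors through $V'_+$, so $\one_X\to M_{V'}$ factors through $M_V$. Hence $\one_X\to M_Q$ factors through $M_U\otimes M_V=0$, and $Q_+\to\one_X$ has a section.

The pushout $T$ of $J\times\A^1\leftarrow J\times\{0,1\}\to U\sqcup V'$ exists in schemes and is affine \cite[Tag 0ET0]{Stacks}. Factor $T\to X$ through an affine $W\in\Sm_X$ by Lemma~\ref{lem:nbhd}. We obtain $X$-morphisms from $U$ and $V'$ to $W$ and a homotopy between them on $J$. These define a map $Q\to W$, so $W$ is a solution for $X$.
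\end{proof}

\begin{cor}\label{cor:affine}
For $A\in\SH(X)$, the map $A^0(X)\to\lim_VA^0(V)$ is bijective, where $V$ runs over the affine objects of $\Sm_X$. In particular, $\Op(Z,\xi)=\lim_V\Op(V,\xi)$, with $V\in\Sm_Z$ affine.
\end{cor}

\begin{proof}
Choose $W$ and a section $s$ as in Lemma~\ref{lem:split}. Injectivity is clear. Given a compatible family $(y_V)$, put $y=s^*y_W$. The classes $y_V$ and $y_W$ agree on $V\times_XW$, by injectivity for that scheme. Applying the base change of $s$ to $V$ gives $y|_V=y_V$. For the last statement, note that each presheaf $F^n(-\times Y,\xi)$ on $\Sm_Z$ is represented in $\SH(Z)$.
\end{proof}

\subsection{Tangential structures}\label{ssec:tangential}

\subsubsection{}
A \emph{tangential structure} is a presheaf of sets $\beta$ on $\sK$ that takes finite disjoint unions to products. We write $\sK_\beta$ for its category of elements. A \emph{$\beta$-morphism} is a finite morphism $f\colon Z\to X$ in $\Sm_S$ together with an element of $\beta(Z,\sL_f)$. Transversal base changes of $f$, and restrictions of $f$ to open and closed subschemes of $Z$, are again $\beta$-morphisms.

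For each $c\ge0$ there are three basic examples. They are empty unless $\xi$ has rank $-c$, and in that case:
\begin{itemize}
\item $\fr_c(Z,\xi)$ is the set of homotopy classes of paths $\xi+\sO^c\simeq0$;
\item $\SL_c(Z,\xi)$ is the set of trivializations of $\det(\xi+\sO^c)$;
\item $\GL_c(Z,\xi)$ is a point.
\end{itemize}
We omit $c$ when it is $0$. A $\GL$-morphism is the same thing as a finite flat morphism in $\Sm_S$, and it is automatically syntomic.

\begin{defn}
A \emph{chart} is a $\beta$-morphism $\pi\colon B\to\A^n_S$ whose source is a closed subscheme of an affine space over $S$. We call $\beta$ \emph{admissible} if, for all morphisms $a,a'\colon(W,\omega)\to(Z,\xi)$ in $\sK_\beta$ with $W$ and $Z$ affine, there are a chart $\pi$ and a morphism $b\colon(Z,\xi)\to(B,\sL_\pi)$ in $\sK_\beta$ such that $ba$ and $ba'$ are homotopic in $\sK$.
\end{defn}

\begin{prop}\label{prop:admissible}
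The structures $\fr_c$, $\SL_c$, and $\GL_c$ are admissible for all $c\ge0$.
\end{prop}

\begin{proof}
Composing a chart with $\A^n\subset\A^{n+c}$ subtracts $\sO^c$ from its cotangent complex, so we may assume $c=0$. For $\fr$, the chart $\id_S$ gives a final object of $\sK_\fr$.

\emph{The charts.} For $0<r<N$, let $G=G_{r,N}$ be the $\Z$-scheme of idempotent $N\times N$ matrices of rank $r$. Let $\gamma$ and $\gamma'$ be the tautological image and kernel, and put
\[
B=\Spec_G\operatorname{Sym}(\gamma\oplus\End\gamma\oplus\End\gamma').
\]
Since $\Omega_G\simeq\Hom(\gamma,\gamma')\oplus\Hom(\gamma',\gamma)$, we have $\Omega_B\simeq\gamma+\sO^{N^2}$ in $K(B)$. Let $B'\to B$ be the torsor of trivializations of $\det\gamma$, so that $\Omega_{B'}\simeq\gamma+\sO^{N^2+1}$.

The scheme $G$ is the complement in $\mathrm{Gr}_r(N)\times\mathrm{Gr}_{N-r}(N)$ of the ample divisor on which $\gamma\oplus\gamma'\to\sO^N$ degenerates. The bundles defining $B$ and $B'$ extend to this product. Pass to their projective completions, each time adding to the new boundary a large multiple of the old one. This exhibits $B$ and $B'$ as complements of ample effective divisors, flat over $\Z$, in smooth projective $\Z$-schemes.

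Embed such a compactification, of relative dimension $n$, in a projective space so that its boundary is set-theoretically $\{x_0=0\}$. We use Noether normalization over $\Z$ \cite{CMPT,GLL}, in the form of \cite[Corollary 1.3]{BE}: if all fibers of a closed subscheme of $\P^M_\Z$ have dimension $n-1$, then there are $n$ forms $H_i$ of some common degree $d>0$ with no common zero on it. Apply this to the boundary. Then $(x_0^d:H_1:\dots:H_n)$ is a finite morphism to $\P^n$, so $\pi=(H_i/x_0^d)_i$ is a finite morphism from $B$, respectively $B'$, to $\A^n$.

We have $\sL_\pi\simeq\gamma-\sO^r$, and we fix such a path. After base change to $S$, the scheme $B$ gives a $\GL$-chart and $B'$ an $\SL$-chart. The zero section is a morphism $(G,\gamma-\sO^r)\to(B,\sL_\pi)$ in $\sK$.

\emph{The homotopies.} Let $a,a'$ be given. Write $\xi\simeq V-\sO^r$ with $V$ a summand of $\sO^N$. This defines $b\colon(Z,\xi)\to(G_{r,N},\gamma-\sO^r)$. The morphisms $a,a'$ give a path $a^*V\simeq a'^*V$. By \ref{sssec:K}, we may enlarge $V$ and $N$ so that this path comes from an isomorphism. Then $ba$ and $ba'$ are given by two split embeddings $(j,p)$ and $(j',p')$ of the same bundle $a^*V$ in $\sO^N$, where $pj=p'j'=\id$. Replace $N$ by $2N$. In the list
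\begin{gather*}
((j,0),(p,0)),\quad((j,j'),(p,0)),\quad((j,j'),(0,p')),\\
((j',j'),(0,p')),\quad((j',j'),(p',0)),\quad((j',0),(p',0)),
\end{gather*}
consecutive terms are joined by a straight line of split embeddings. So $ba$ and $ba'$ are homotopic. Composing with the zero section proves the claim for $\GL$.

Finally, a morphism in $\sK$ from an object of $\sK_\SL$ to $(B,\gamma-\sO^r)$ lifts uniquely to a morphism to $(B',\gamma-\sO^r)$ in $\sK_\SL$. Lifting $b$ and the homotopies proves the claim for $\SL$.
\end{proof}

The next lemma will place a given finite morphism in a family that is homotopy equivalent to a chart.

\begin{lem}\label{lem:family}
Let $\pi\colon B\to\A^n_S$ be a chart and let $X\in\Sm_S$ be affine. Let $Z\subset B\times X$ be a closed subscheme, finite over $X$, whose ideal $I$ is finitely generated. Suppose that $\psi_1,\dots,\psi_n\in I$ generate $I/I^2$. Then there exist:
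\begin{enumerate}
\item an affine space $P$ over $S$, a finite $P$-morphism $\Phi\colon B\times P\to\A^n\times P$, and a morphism $p\colon X\to P$ such that $\Phi_i(-,p)\equiv\psi_i$ modulo $I^2$;
\item an affine \'etale neighborhood $X_1$ of $(0,p,\id)\colon X\to\A^n\times P\times X$, and an open and closed subscheme $Z_1\subset(B\times P)\times_{\A^n\times P}X_1$ whose restriction to $X$ is $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $B$ is closed in an affine space, there are finitely many functions $m_k$ on $B$ whose $\sO(X)$-span contains the $\psi_i$. Choose $D$ such that, over each member of a finite affine cover of $S$, each $m_k$ satisfies a monic equation whose coefficients are polynomials of degree $\le D$ in $\pi_1,\dots,\pi_n$. As $Z$ is finite over $X$, there are monic polynomials $h_i$ over $\sO(X)$ with $h_i(\pi_i)\in I$. Fix $d$ larger than $D$ and all $2\deg h_i$, and put
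\[
\Phi_i=\pi_i^d+\sum_{l<d}q_{il}\pi_i^l+\sum_kq'_{ik}m_k,
\]
where the $q_{il}$ and $q'_{ik}$ are the coordinates on $P$. We can choose $p$ so that $\Phi_i(-,p)$ equals
\[
\varphi_i=\psi_i+\pi_i^{d-2\deg h_i}h_i(\pi_i)^2.
\]

The morphism $\Phi$ is affine, so it is finite if it satisfies the valuative criterion. Consider a point of $B\times P$ over a valued field whose image in $\A^n\times P$ is integral. Put $\rho=\max(1,|\pi_1|,\dots,|\pi_n|)$. Then $|m_k|\le\rho^D$. If $|\pi_i|=\rho>1$ for some $i$, then $|\Phi_i|=\rho^d>1$, a contradiction. So all $\pi_i$ are integral. Since $\pi$ is finite, the point is integral. This proves (1).

We have $I=(\varphi)+I^2$ with $I$ finitely generated, so $Z$ is open and closed in the zero scheme of $\varphi$. That zero scheme is the base change of $\Phi$ along $(0,p)$. Idempotents in a finite algebra lift over a henselian pair \cite[Tag 09XI]{Stacks}. Apply this to the henselization of $\A^n\times P\times X$ along $X$ and descend to an \'etale neighborhood. This proves (2).
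\end{proof}

\section{Classification of transfers}

In \S\ref{ssec:stable} we state the classification and extend transfers to cohomology with support. In \S\ref{ssec:local} we attach an operation to each finite morphism. In \S\ref{ssec:proof} we show that this operation depends only on the tangential data.

\subsection{Stable transfers}\label{ssec:stable}

\begin{defn}
A \emph{stable $\beta$-transfer} from $E$ to $F$ assigns to each $\beta$-morphism $f\colon Z\to X$ homomorphisms $t(f)\colon E^n(Z)\to F^n(X)$, $n\in\Z$, subject to:
\begin{itemize}
\item[(T1)] if $f'\colon Z'\to X'$ is a transversal base change of $f$, then $t(f')(y|_{Z'})=t(f)(y)|_{X'}$;
\item[(T2)] if $Z=Z_1\sqcup Z_2$, then $t(f)(y)=t(f|_{Z_1})(y|_{Z_1})+t(f|_{Z_2})(y|_{Z_2})$;
\item[(T3)] $t(f\times\P^1)\sigma=\sigma t(f)$.
\end{itemize}
A \emph{characteristic operation} is an element $\theta=(\theta_{Z,\xi})$ of the limit of $\Op$ over $\sK_\beta^{\mathrm{op}}$.
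\end{defn}

In codimension $c$, one gets the usual shift in degree by replacing $F$ with $\Sigma^{2c,c}F$. By the properties of Gysin maps, a characteristic operation $\theta$ defines a stable $\beta$-transfer
\[
t_\theta(f)(y)=f_!(\theta_{Z,\sL_f}\cdot y).
\]

\begin{thm}\label{thm:main}
If $\beta$ is admissible, then $\theta\mapsto t_\theta$ is a bijection from characteristic operations to stable $\beta$-transfers.
\end{thm}

By Proposition~\ref{prop:admissible}, this applies to $\beta=\GL$, where it is Theorem~\ref{thm:B}.

\begin{rem}\label{rem:site}
It suffices to give a transfer on a full subcategory of $\Sm_S$ that contains the affine objects and is closed under $-\times\P^1$, such as the separated $S$-schemes. Indeed, for any $\beta$-morphism $f$ with target $X$, the classes $t(f_V)(y)$ for affine $V\in\Sm_X$ define $t(f)(y)$ by Corollary~\ref{cor:affine}. Axiom (T1) holds because every morphism from an affine scheme to $X$ factors through such a $V$. Axioms (T2) and (T3) can be checked after base change along the morphism $W\to X$ of Lemma~\ref{lem:split}.
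\end{rem}

\subsubsection{Supports}\label{sssec:supports}
For the rest of this section we fix a stable $\beta$-transfer $t$. For $C\subset X$ closed, let $X_C\in\Sm_S$ consist of two copies of $X$ glued along $X-C$, with inclusions $j_0,j_1$. The localization sequence of $j_0$ is split by the fold map $X_C\to X$. Together with excision along $j_1$, it gives
\[
F^n_C(X)\simeq\ker\bigl(j_0^*\colon F^n(X_C)\to F^n(X)\bigr).
\]
This is natural for morphisms $a\colon X'\to X$ with $a^{-1}(C)\subset C'$, which induce morphisms $X'_{C'}\to X_C$.

The base change of a $\beta$-morphism $f$ along the fold map is $Z_{f^{-1}(C)}\to X_C$. By (T1), its transfer restricts to a map
\[
t(f)\colon E^n_{f^{-1}(C)}(Z)\to F^n_C(X),
\]
which is the original one when $C=X$. We also apply it to classes with smaller support. These maps satisfy (T1)--(T3) and commute with enlarging $C$, since each of these statements is an axiom for the doubled schemes. The last arrow in \ref{sssec:sigma} is injective, so (T3) and induction on $N$ give
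\begin{equation}\label{eq:zero}
t(f\times\A^N)\circ0_!=0_!\circ t(f)\colon\ E^n_{f^{-1}(C)}(Z)\to F^{n+N}_{C\times0}(\A^N_X).
\end{equation}

\subsection{The operation attached to a finite morphism}\label{ssec:local}

\subsubsection{}
Call a $\beta$-morphism $f\colon Z\to X$ \emph{embeddable} if there is $e\colon Z\to\A^N$ such that $i=(f,e)\colon Z\to\A^N_X$ is a closed immersion. This holds if $X$ is affine, and it is preserved by base change. The graph $\Gamma_e\colon Z\to\A^N_Z$ lifts $i$. We define $\lambda_f$ by the commutative square
\[
\begin{tikzcd}[column sep=large]
E^n(Z)\ar{r}{\lambda_f}\ar{d}[swap]{\Gamma_{e!}} & F^n(Z,\sL_f)\ar{d}{i_!}[swap]{\simeq}\\
E^{n+N}_{\Gamma_e(Z)}(\A^N_Z)\ar{r}{t(f\times\A^N)} & F^{n+N}_{i(Z)}(\A^N_X).
\end{tikzcd}
\]

\begin{lem}\label{lem:lambda}\leavevmode
\begin{enumerate}
\item The map $\lambda_f$ does not depend on $e$. It commutes with transversal base change, with restriction to open and closed subschemes of $Z$, and with $\sigma$.
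\item $t(f)=f_!\circ\lambda_f$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If we use the embeddings induced by $e$, the three compatibilities follow from (T1)--(T3) with supports and the same properties of Gysin maps.

By \eqref{eq:zero}, replacing $e$ with $(e,0)$ does not change $\lambda_f$. Given a family of embeddings $e_s$, $s\in\A^1$, apply the construction to $f\times\A^1$ and restrict to $s=0,1$. Homotopy invariance shows that $e_0$ and $e_1$ give the same map. For any two choices $e,e'$ with the same $N$, straight lines of embeddings join $(e,0)$, $(e,e')$, $(e',e')$, and $(e',0)$ in turn.

(2) Consider $\Gamma_{se}\colon Z\times\A^1\to\A^N_{Z\times\A^1}$, and let $C$ be its image in $\A^N_{X\times\A^1}$. Then $C$ is closed and finite over $X\times\A^1$. With $q$ the projection along $\A^N$, we can therefore form, for $y\in E^n(Z)$,
\[
q_!\,t(f\times\A^1\times\A^N)(\Gamma_{se!}\,y)\in F^n(X\times\A^1).
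\]
At $s=1$ this class is $q_!i_!\lambda_f(y)=f_!\lambda_f(y)$. At $s=0$ it is $q_!0_!t(f)(y)=t(f)(y)$, by \eqref{eq:zero}. The two agree by homotopy invariance.
\end{proof}

By Lemma~\ref{lem:lambda}(1), the formula
\[
\theta_f(y)=\lambda_{f\times Y}(y|_{Z\times Y}),\qquad y\in E^n(Y),
\]
defines an element $\theta_f\in\Op(Z,\sL_f)$. It is compatible with transversal base change and with restriction to open and closed subschemes of $Z$.

\begin{prop}\label{prop:local}
Let $f\colon Z\to X$ be a $\beta$-morphism with $X$ affine.
\begin{enumerate}
\item We have $t(f)(y)=f_!(\theta_f\cdot y)$ for all $y\in E^n(Z)$.
\item If $\vartheta\in\Op(Z,\sL_f)$ satisfies $t(f')(y)=f'_!(\vartheta\cdot y)$ for every smooth base change $f'$ of $f$ and all $y$, then $\vartheta=\theta_f$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma~\ref{lem:lambda}(2), it suffices to show that $\lambda_f(y)=\theta_f\cdot y$. Since $Z$ is smooth, Lemma~\ref{lem:nbhd}(2) gives an \'etale $u\colon U\to\A^N_X$ with $u^{-1}(Z)=Z$ and a retraction $r\colon U\to Z$ of the inclusion $j\colon Z\to U$.

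The morphism $f_U\colon Z\times_XU\to U$ is a transversal base change in two ways: of $f\times\A^N$ along $u$, and of $f\times\A^N\times Z$ along $(u,r)$. The morphism $(u,r)$ is transversal to $i\times Z$, and the preimage of $Z\times Z$ is $Z$, mapping by the diagonal. The same holds for the graph $\Gamma_e\times Z$ upstairs. Hence $\Gamma_{e!}y$ and $(\Gamma_e\times Z)_!\mathrm{pr}_2^*y$ have the same pullback to $Z\times_XU$, namely $(\id,j)_!y$. Applying (T1) twice gives
\[
j_!\lambda_f(y)=u^*i_!\lambda_f(y)=t(f_U)\bigl((\id,j)_!y\bigr)=(u,r)^*(i\times Z)_!\theta_f(y)=j_!(\theta_f\cdot y)
\]
in $F^{n+N}_Z(U)$. The map $j_!$ is bijective, so we are done.

(2) The maps $y\mapsto\vartheta\cdot y$ are natural on $\Sm_Z$ and commute with $\sigma$. As in \ref{sssec:supports}, they extend to cohomology with support and commute with $0_!$. They also commute with $\Gamma_{e!}$, since translation by $e$ is an automorphism of $\A^N_Z$ over $Z$. The hypothesis holds with supports, because doubling is a smooth base change. Thus
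\[
i_!\lambda_f(y)=(f\times\A^N)_!(\vartheta\cdot\Gamma_{e!}y)=(f\times\A^N)_!\Gamma_{e!}(\vartheta\cdot y)=i_!(\vartheta\cdot y).
\]
The same computation for $f\times Y$ gives $\theta_f=\vartheta$.
\end{proof}

\subsection{Dependence on the cotangent complex}\label{ssec:proof}

\begin{lem}\label{lem:chart}
Let $f\colon Z\to X$ be a $\beta$-morphism with $X$ affine, let $\pi\colon B\to\A^n_S$ be a chart, and let $b\colon(Z,\sL_f)\to(B,\sL_\pi)$ be a morphism in $\sK_\beta$. Then $\theta_f\in b^*\Op(B,\sL_\pi)$.
\end{lem}

\begin{proof}
By homotopy invariance of $\Op$, we may replace $\pi$ with $\pi\times\A^r$ and $b$ with any lift. So we may assume that $Z\to B\times X$ is a closed immersion, with ideal $I$. In $K(Z)$ we have
\[
\sL_f\simeq b^*\Omega_B-I/I^2,\qquad b^*\sL_\pi\simeq b^*\Omega_B-\sO^n.
\]
The path $\sL_f\simeq b^*\sL_\pi$ thus amounts to a path $I/I^2\simeq\sO^n$. Passing to $\pi\times\A^r$ and $(b,0)$ adds $\sO^r$ to both ends. By \ref{sssec:K}, we may assume that the path is given by a basis $\psi_1,\dots,\psi_n$ of $I/I^2$.

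Apply Lemma~\ref{lem:family}. The morphism $\Phi$ is embeddable, and we make it a $\beta$-morphism using $\sL_\Phi\simeq\Omega_B-\sO^n\simeq\sL_\pi$. The morphism $f_1\colon Z_1\to X_1$ is an open and closed part of a smooth base change of $\Phi$, and $f$ is a base change of $f_1$. The map $\sL_{f_1}|_Z\to\sL_f$ is the map of complexes
\[
[\sO^n\to b^*\Omega_B]\longrightarrow[I/I^2\to b^*\Omega_B]
\]
given by the basis $\psi$. So this base change is transversal, and the composite
\[
(Z,\sL_f)\to(Z_1,\sL_{f_1})\to(B\times P,\sL_\Phi)\to(B,\sL_\pi)
\]
equals $b$ in $\sK$. In particular, $\Phi$ induces the given $\beta$-structure on $f$. It follows that $\theta_f$ is the pullback of $\theta_\Phi$. Finally, $\Op(B\times P,\sL_\Phi)=\Op(B,\sL_\pi)$, since $P$ is an affine space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(W,\omega)\in\sK_\beta$ with $W$ affine. There is a morphism
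\[
a\colon(W,\omega)\to(Z,\sL_f)
\]
in $\sK_\beta$ for some $\beta$-morphism $f$ with affine target. Indeed, by admissibility $(W,\omega)$ maps to a chart $\pi$, and we can take $f=\pi\times W$. Put $\theta_{W,\omega}=a^*\theta_f$.

We check that this is independent of $(f,a)$. Given a second choice $(f',a')$, we may replace both $f$ and $f'$ with $f\sqcup f'$ and so assume $f=f'$. Admissibility gives a morphism $b$ to a chart such that $ba$ and $ba'$ are homotopic. By Lemma~\ref{lem:chart}, $\theta_f=b^*\vartheta$ for some $\vartheta$. Hence $a^*\theta_f=a'^*\theta_f$.

It follows that $\theta_{W,\omega}$ is natural for affine objects of $\sK_\beta$. Corollary~\ref{cor:affine} then defines $\theta_{Z,\xi}$ for all objects. Naturality for a morphism $(Z',\xi')\to(Z,\xi)$ can be checked on affine $W'\in\Sm_{Z'}$. There it holds because $W'\to Z$ factors through an affine object of $\Sm_Z$, by Lemma~\ref{lem:nbhd}(1). So $\theta$ is a characteristic operation.

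By Proposition~\ref{prop:local}(1), $t(f)=t_\theta(f)$ when the target of $f$ is affine. By (T1) and Corollary~\ref{cor:affine}, this holds for all $f$.

Finally, suppose that also $t=t_{\theta'}$. Proposition~\ref{prop:local}(2) gives $\theta'_{Z,\sL_f}=\theta_f$ for every $f$ with affine target. So $\theta'$ and $\theta$ agree on affine objects, and hence on all objects.
\end{proof}

\section{Framed transfers and orientations}

In \S\ref{ssec:framed} we deduce the uniqueness of framed transfers, and in \S\ref{ssec:examples} we show that its hypotheses are needed. In \S\ref{ssec:orient} we treat ring spectra.

\subsection{Framed correspondences}\label{ssec:framed}

Since $(S,0)$ is final in $\sK_\fr$, Theorem~\ref{thm:main} specializes as follows.

\begin{cor}\label{cor:framed}
The map $t\mapsto t(\id)$ is a bijection from stable $\fr$-transfers to stable operations $E^*\to F^*$, and $t(f)=\tr_\eta(f)\circ t(\id)$.
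\end{cor}

To pass to framed correspondences, we must allow a singular apex.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A $\fr$-morphism $f\colon Z\to X$ defines a framed correspondence $\alpha_f$ from $X$ to $Z$. The maps $\alpha_f^\dagger$ form a stable $\fr$-transfer, so they are the fundamental transfers by Corollary~\ref{cor:framed}.

Now let $\alpha=(X\leftarrow Z\xrightarrow{g}Y)$ be any framed correspondence. By (1) and Corollary~\ref{cor:affine}, we may assume $X$ affine. As in Lemma~\ref{lem:chart}, the framing comes from an embedding $Z\subset\A^n_X$ and a basis of its conormal module. Lemma~\ref{lem:family} for $\pi=\id_{\A^n}$ gives a $\fr$-morphism $f_1\colon Z_1\to X_1$ and a closed immersion $a\colon X\to X_1$ along which $f_1$ restricts to $Z\to X$ with its framing.

The base change of $Z_1$ to the henselization of $X_1$ along $X$ is henselian along $Z$, because $f_1$ is finite. By Lemma~\ref{lem:nbhd}(2), after refining the \'etale neighborhood $X_1$, the morphism $g$ extends to $g_1\colon Z_1\to Y$. Then $\alpha=g_1\circ\alpha_{f_1}\circ a$, and
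\[
\alpha^\dagger=a^*\tr_\eta(f_1)g_1^*=\tr_\eta(\alpha).
\]

For the last assertion, note that any extension of $E^n$ to the semiadditive category $\hCorr$ preserves finite products, and hence satisfies (2).
\end{proof}

\subsubsection{Coherent transfers}
Consider the adjunction
\[
\gamma^*:\mathrm{PSh}_\Sigma(\Sm_{S+})\rightleftarrows\mathrm{PSh}_\Sigma(\mathbf{Corr}^\fr(\Sm_S)):\gamma_*
\]
of \cite[\S3.2]{EHKSY1}. As $\gamma^*$ is symmetric monoidal, the adjunction extends levelwise to $\P^1$-prespectra. Let $E_\bullet$ be the prespectrum underlying $E$. A map $\gamma_*\gamma^*E_n\to F_n$ is a family of maps
\[
\Corr^\fr_S(X,Y)\to\Maps(E_n(Y),F_n(X)),
\]
natural in $X,Y\in\Sm_{S+}$. We therefore define a \emph{coherent stable transfer} to be a map of prespectra $\gamma_*\gamma^*E_\bullet\to F_\bullet$. No compatibility with composition is imposed. The following argument is a variant of the proof of \cite[Theorem 3.3.6]{EHKSY2}.

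\begin{prop}\label{prop:coherent}
Restriction along the unit is an equivalence from the space of coherent stable transfers to $\Maps_{\SH(S)}(E,F)$. In particular, for $F=E$, its fiber over the identity is contractible.
\end{prop}

\begin{proof}
With or without transfers, the reflection of a prespectrum $A_\bullet$ into motivic spectra has $n$th term $\colim_k\Omega^k_{\P}L_{\mathrm{mot}}A_{n+k}$. The functor $\gamma_*$ commutes with $\Omega_\P$ and with filtered colimits. It preserves motivic spaces, and it preserves motivic equivalences by \cite[Proposition 3.2.14]{EHKSY1}. So it commutes with the reflection. The reflection of $E_\bullet\to\gamma_*\gamma^*E_\bullet$ is therefore the unit of $\SH(S)\rightleftarrows\SH^\fr(S)$ at $E$. This adjunction is an equivalence by the reconstruction theorem \cite{Hoy}.
\end{proof}

The transfers given by the reconstruction theorem define a point of this contractible fiber. By \cite[Theorem 3.3.10]{EHKSY2}, every point therefore induces $\tr_\eta$ on cohomology spaces.

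\subsection{Exotic transfers}\label{ssec:examples}

\subsubsection{Example: without additivity}
Multiply $\tr_\eta(\alpha)$ by the degree of $\alpha$, a locally constant function on $X$. The result satisfies (1) and (3) of Theorem~\ref{thm:A}. It differs from $\tr_\eta$ on $X\leftarrow X\sqcup X=X\sqcup X$ whenever $E^*(X)\ne0$.

\subsubsection{Example: a second extension}
Let $S=\Spec\mathbf R$ and $E=H\Z\oplus\one$. A locally constant function $x\colon X\to\Z$ defines a class $[x]\in\one^0(X)$, so $\nu(x,y)=(x,y+[x])$ is an automorphism of the presheaf $E^0$. Conjugating $\tr_\eta$ by $\nu$ gives an extension of $E^0$ to $\hCorr$. The framing $-1\in K_1(\mathbf R)$ of $\id_S$ acts on $E^0(S)=\Z\oplus\mathrm{GW}(\mathbf R)$ by $(1,\langle-1\rangle)$ \cite[\S3.1]{EHKSY2}. This does not commute with $\nu$, so the new extension differs from $\tr_\eta$.

\subsubsection{Example: naturality in the spectrum}
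Let $S=\Spec\mathbf F_2$ and let $\mathrm{Fr}$ be the absolute Frobenius. The maps
\[
\alpha^\dagger=\tr_\eta(\alpha)+\mathrm{Fr}_X^*\tr_\eta(\alpha)-\tr_\eta(\alpha)\mathrm{Fr}_Y^*
\]
satisfy (1) and (2) and are natural in $E$. Take $E=\one$, and let $\alpha$ be the identity of $\mathbf G_m$ framed by the coordinate $z$. Then $\tr_\eta(\alpha)(1)=\langle z\rangle$, whereas $\alpha^\dagger(1)=\langle z^2\rangle=1$. By Morel's theorem \cite{Morel}, these classes restrict at the generic point to elements of $\mathrm{GW}(\mathbf F_2(z))$, and there they have different discriminants.

\subsection{Orientations}\label{ssec:orient}

\subsubsection{}
Let $E$ be a homotopy commutative ring spectrum and let $\beta$ be $\GL$ or $\SL$. A \emph{$\beta$-orientation} of $E$ is a system of Thom classes $u_\xi\in E^0(Z,\xi)$, natural on $\sK_\beta$, with $u_0=1$ and $u_{\xi+\zeta}=u_\xi u_\zeta$. For $\beta=\GL$ this is the usual notion of orientation: by \ref{sssec:K} and Corollary~\ref{cor:affine}, Thom classes of vector bundles extend uniquely to virtual bundles. The following result thus contains Corollary~\ref{cor:C}.

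\begin{thm}
The formula $t(f)(y)=f_!(u_{\sL_f}\,y)$ gives a bijection between $\beta$-orientations of $E$ and families of homomorphisms $t(f)\colon E^*(Z)\to E^*(X)$ of degree $0$, indexed by the $\beta$-morphisms, that satisfy \textup{(T1)} and
\[
t(\id)=\id,\qquad t(fg)=t(f)t(g),\qquad t(f)(y\,f^*x)=t(f)(y)\,x.
\]
\end{thm}

\begin{proof}
A $\beta$-orientation gives such a family by the properties of Gysin maps. It is the transfer attached to the characteristic operation $y\mapsto u\times y$, so it determines $u$ by Theorem~\ref{thm:main}.

Conversely, let $t$ be such a family. By (T1) and $t(\id)=\id$, the transfer along an open and closed immersion is extension by zero. Compatibility with composition then gives (T2). Since $\sigma$ is multiplication by $\sigma(1)$, the projection formula and (T1) give (T3). Hence $t=t_\theta$ for a characteristic operation $\theta$.

The projection formula extends to supports by doubling, so the definition of $\theta_f$ gives $\theta_f(y)=\theta_f(1)\times y$. Therefore $\theta(y)=u\times y$, where $u=\theta(1)$. We have $u_0=1$ because $t(\id)=\id$.

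It remains to show that $u$ is multiplicative. Let $f$ and $g$ be $\beta$-morphisms with affine targets. A smooth base change $h$ of $f\times g$ is the composite of smooth base changes of $f$ and of $g$. The projection formula for Gysin maps then gives
\[
t(h)(y)=h_!\bigl((u_{\sL_f}\times u_{\sL_g})\,y\bigr).
\]
By Proposition~\ref{prop:local}(2) and Lemma~\ref{lem:split}, applied to the target of $f\times g$, we get $u_{\sL_{f\times g}}=u_{\sL_f}\times u_{\sL_g}$. Any two objects $(W,\xi)$ and $(W,\zeta)$ of $\sK_\beta$ with $W$ affine map to the sources of such $f$ and $g$. So $u_{\xi+\zeta}=u_\xi u_\zeta$ on affine schemes, and on all schemes by Corollary~\ref{cor:affine}.
\end{proof}

\begin{rem}
Orientability alone needs no multiplicative hypothesis on the transfers. Let $t_\theta$ be a stable $\GL$-transfer on $E$ with $t_\theta(\id)=\id$. For the hyperplanes $i\colon\P^m\to\P^{m+1}$, the classes $i_!\theta_{\P^m,\sL_i+\sO}(1)\in E^1(\P^{m+1})$ are compatible as $m$ grows, and the first one is $\sigma(1)$. By the Milnor sequence they lift to a class in $E^{2,1}(\P^\infty)$, which is an orientation. For example, a homotopy commutative ring spectrum over a field is orientable as soon as its cohomology groups admit Voevodsky transfers that commute with $\sigma$.
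\end{rem}

\end{document}
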